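\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\mg}{\mathfrak{m}}
\def\e{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[When averaging forces an invariant torus]{Averaged functions force an invariant torus exactly when they force a hyperbolic limit cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a smooth periodic differential equation in the standard form of averaging whose guiding system has a closed orbit $\gamma$. An invariant torus is known to exist near $\gamma$ when $\gamma$ is hyperbolic. In the plane, we replace this hypothesis by a necessary and sufficient condition, assuming nothing about $\gamma$. The averaged functions up to a given order force a normally hyperbolic torus near $\gamma$ if and only if they force a hyperbolic limit cycle in autonomous equations, and if and only if they force a merely topological torus. When $\gamma$ has finite multiplicity, the planar condition is algebraic and the first equivalence holds in every dimension. Examples show that neither the closed orbit nor the smoothness can be dispensed with. We apply the result to a cubic jerk equation whose guiding system has no limit cycle.
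\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Invariant tori organize the long-time behavior of oscillating systems, and averaging is one of the few methods that locate them by a finite computation. It applies to equations in the \emph{standard form}
\begin{equation}\label{std}
\dot x=\sum_{i=1}^N\e^iF_i(t,x)+\e^{N+1}\widetilde F(t,x,\e),\qquad (t,x,\e)\in\R\times D\times[0,\e_0],
\end{equation}
where $D\subset\R^n$ is open and the right-hand side is $T$-periodic in $t$. The tori live in the extended phase space $\s^1\times D$, where $\s^1=\R/T\Z$. Unless stated otherwise, all data are smooth, that is, $C^\infty$.

Bogoliubov and Mitropolsky \cite{BM} and Hale \cite{Hale} obtained a torus from a hyperbolic limit cycle of the mean of $F_1$. Pereira, Novaes, and C\^andido \cite{PNC}, adapting an argument of Chicone and Liu \cite{CL}, obtained a normally hyperbolic torus from an attracting hyperbolic planar cycle of the first non-vanishing averaged function, whatever its order. Novaes and Pereira then found tori from hyperbolic cycles in any dimension \cite{NP24} and, recently, $(d+1)$-tori from attracting normally hyperbolic $d$-tori \cite{NP26}. In all these results, hyperbolicity must be visible in the first non-vanishing averaged function. The subsequent ones have been used near Hopf points \cite{CN,PN,Per}.

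Here we start from an arbitrary closed orbit. It may be degenerate, or even belong to a period annulus. For $n=2$ we determine exactly when the averaged functions guarantee a torus near it for all small $\e$.

\subsection{The averaging method}
Let $P_\e$ be the time-$T$ map of \eqref{std}. Stroboscopic averaging \cite[Lemma 2.9.1]{SVM} provides unique vector fields $g_1,g_2,\dots$ on $D$, the \emph{averaged functions}, such that for every $p$ the map $P_\e$ and the time-$T$ map of $\sum_{i\le p}\e^ig_i$ differ by $O(\e^{p+1})$. If \eqref{std} is autonomous, then $g_i=F_i$. A term that is \emph{flat} in $\e$, meaning that its Taylor series at $\e=0$ vanishes, does not affect the $g_i$. If $g_\ell$ is the first averaged function that is not identically zero, the \emph{guiding system} is
\begin{equation}\label{guid}
\dot x=g_\ell(x).
\end{equation}

\begin{theorem}[{\cite[Theorem A]{PNC}}]\label{old}
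Let $n=2$. If \eqref{guid} has an attracting hyperbolic limit cycle $\gamma$, then for all small $\e>0$ equation \eqref{std} has an attracting normally hyperbolic invariant torus, which tends to $\s^1\times\gamma$ as $\e\to0$.
\end{theorem}

In \cite{PNC} this is stated for finitely differentiable equations, and Brouwer's theorem is used to add a periodic solution inside the torus. The same addition can be made to our planar results when $D$ contains the disc bounded by $\gamma$.

\subsection{Main results}
Fix $N\le\infty$ and smooth vector fields $\bg=(g_i)_{i\le N}$, the first nonzero one being $g_\ell$. Let $\mathcal S(\bg)$ be the class of all smooth $T$-periodic equations in standard form whose averaged functions up to order $N$ are the given ones. Its autonomous members are the equations $\dot x=\e^\ell X(x,\e)$ with
\[
X=g_\ell+\e g_{\ell+1}+\dots+\e^{N-\ell}g_N+O(\e^{N-\ell+1}).
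\]
We call such an $X$ a \emph{completion} of $\bg$. For $N=\infty$, its whole Taylor series in $\e$ is prescribed.

Let $\gamma$ be \emph{any} closed orbit of \eqref{guid}. Take tubular coordinates $(\theta,y)\in\R/\Z\times\R^{n-1}$ with $\gamma=\{y=0\}$, and put $V_\delta=\{|y|<\delta\}$. A \emph{cycle} in $V_\delta$ is a closed orbit that winds once around $V_\delta$. A \emph{torus} in $V_\delta$ is an invariant subset of $\s^1\times V_\delta$ whose section $\Gamma$ at $t=0$ is a Jordan curve winding once around $V_\delta$. No regularity is required.

The torus is \emph{$k$-normally hyperbolic} if $\Gamma$ is $C^1$ and there are a continuous $DP_\e$-invariant splitting $E^s\oplus T\Gamma\oplus E^u$ and constants $C$ and $0\le k\sigma<\nu$ such that
\[
\|DP_\e^{j}|_{E^s}\|,\ \|DP_\e^{-j}|_{E^u}\|\le Ce^{-\nu j},\qquad \|DP_\e^{\pm j}|_{T\Gamma}\|\le Ce^{\sigma j}\qquad(j\ge0).
\]
We omit $k$ when $k=1$, and say \emph{attracting} when $E^u=0$. An equation has a cycle or torus of some kind \emph{near $\gamma$} if, for every $\delta>0$, it has one in $V_\delta$ for \emph{all} sufficiently small $\e>0$.

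Let $\Pi_\e$ be the return map of a completion to the section $\theta=0$, and write
\[
d(y,\e)=\Pi_\e(y)-y=d_0(y)+\e d_1(y)+\cdots.
\]
The function $d_i$ depends only on $g_\ell,\dots,g_{\ell+i}$. Let $\hat d$ be the Taylor series of $d$ at $(0,0)$. The orbit $\gamma$ has \emph{finite multiplicity} if the components of $d_0$ generate an ideal of finite codimension in the smooth germs at $0$. For $n=2$ this says that $d_0$ is not flat at $0$, which holds for every limit cycle of an analytic guiding system.

\begin{mtheorem}\label{A}
Let $n=2$ and let $\gamma$ be a closed orbit of \eqref{guid}. The following are equivalent.
\begin{itemize}
\item[(a)] Every completion of $\bg$ has a hyperbolic cycle near $\gamma$.
\item[(b)] Every equation in $\mathcal S(\bg)$ has a normally hyperbolic torus near $\gamma$.
\item[(c)] Every equation in $\mathcal S(\bg)$ has a torus near $\gamma$.
\end{itemize}
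If $\gamma$ has finite multiplicity, they are also equivalent to:
\begin{itemize}
\item[(d)] Every $\Delta\in\R[[y,\e]]$ congruent to $\hat d$ modulo $\e^{N-\ell+1}$ (equal to $\hat d$ if $N=\infty$) has a simple root $y\in\e^{1/p}\R[[\e^{1/p}]]$ for some $p\geq1$.
\end{itemize}
For any given $k$, the torus in {\rm(b)} can be taken $C^k$ and $k$-normally hyperbolic. Statements {\rm(a)} and {\rm(b)} remain equivalent if ``attracting'' is added to both.
\end{mtheorem}

Condition (a) concerns a single scalar function. By Lemma \ref{real} below, it says that every smooth function $d+O(\e^{N-\ell+1})$ has, for small $\e>0$, a simple zero tending to $0$. The following cases are explicit.

\begin{corollary}\label{cor}
Let $n=2$.
\begin{itemize}
\item[(i)] If $N=\ell$ and $\gamma$ is an isolated closed orbit, then {\rm(c)} holds if and only if $\gamma$ is hyperbolic.
\end{itemize}
Moreover, \eqref{std} has an attracting normally hyperbolic torus near $\gamma$ in each of the following cases.
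\begin{itemize}
\item[(ii)] For some $p\ge0$, $d_0=\dots=d_{p-1}=0$ near $0$, $d_p(0)=0$, and $d_p'(0)<0$.
\item[(iii)] $\gamma$ is attracting, has finite multiplicity, and $d_1(0)\ne0$.
\item[(iv)] $\gamma$ is attracting, has finite multiplicity, and the series $\hat d$ formed from all the averaged functions has no repeated factor in $\R[[y,\e]]$.
\end{itemize}
\end{corollary}

For smooth equations, Theorem \ref{old} is the case $p=0$ of (ii). By (i), its hyperbolicity hypothesis is necessary if only the guiding system is known. An attracting cycle of multiplicity three, for instance, yields a cycle for every completion and yet does not guarantee even a topological torus. By (iv), such a failure is exceptional: it requires a discriminant to vanish to all orders in $\e$.

\begin{mtheorem}\label{B}
Let $n\ge2$. Then {\rm(b)} implies {\rm(a)}. Conversely, {\rm(a)} implies {\rm(b)} under either of the following hypotheses.
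\begin{itemize}
\item[\bf H1.] $\gamma$ has finite multiplicity.
\item[\bf H2.] For each completion there is $\delta>0$ such that all its cycles in $V_\delta$ are hyperbolic for small $\e>0$.
\end{itemize}
Under either hypothesis, the last two sentences of Theorem \ref{A} also hold.
\end{mtheorem}

Section \ref{sharp} shows that Theorem \ref{A} has no analogue for cycles that do not come from a closed orbit of \eqref{guid}, and that $C^\infty$ cannot be replaced by any fixed $C^r$. For $n\ge3$ we have not decided whether {\bf H1} and {\bf H2} can both be dropped, or whether (c) implies (a).

Several ideas below come from earlier work. Quantifying over all completions follows the notion of hyperbolicity determined by a finite jet \cite{MR,SVM}. It is a familiar principle that hyperbolicity of the size of a power of $\e$ withstands a flat remainder. See Chenciner \cite{Ch}, Hairer and Lubich \cite{HL}, and Broer, Roussarie, and Sim\'o \cite{BRS}, who treat a situation of type (ii) in the Bogdanov--Takens bifurcation. Proposition \ref{pers} is a version of this principle. Eliminating invariant curves by a pendulum resonance also goes back to \cite{Ch}. The model for a converse is Ma\~n\'e's theorem \cite{Mane}, which concerns $C^1$ manifolds and $C^1$-small perturbations. The main new steps are Propositions \ref{order} and \ref{destr}.

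\subsection{Application to jerk differential equations}
Consider the perturbed Michelson equation
\begin{equation}\label{jerk}
\dddot x=-\dot x+\e(1-x^2)+\e^2\ddot x\,(\ddot x^2-a)+\e^3R(x,\dot x,\ddot x,\e),
\end{equation}
where $R$ is any smooth function. Its guiding system is Hamiltonian, so Theorem \ref{old} does not apply. Put $r=\dot x^2+\ddot x^2$ and $z=x+\ddot x$.

\begin{proposition}\label{app}
For each $a\in(12/5,3)$ there is $c\in(0,1)$ such that, for all small $\e>0$, equation \eqref{jerk} has an attracting normally hyperbolic invariant torus in the space $(x,\dot x,\ddot x)$. As $\e\to0$, it tends to the surface $r(z^2+r/4-1)=-c^2$.
\end{proposition}

The proof is in Section \ref{secapp}.

\section{Transformed differential system}

Put $m=n-1$. Choose $\delta_0$ so that $\theta$ has positive derivative along $g_\ell$ on $\overline V_{\delta_0}$. For a completion $X$ and small $\e$, the orbits in this tube solve a $1$-periodic equation
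\[
dy/d\theta=Y(\theta,y,\e).
\]
Let $\phi_\theta$ be its transition map from $0$ to $\theta$, so that $\Pi_\e=\phi_1$. Fix a closed ball $B_0$ about $0$ so small that solutions starting near $B_0$ stay in $V_{\delta_0/2}$ for $0\le\theta\le1$. For small $b$, a cycle in $V_b$ gives a zero of $d(\cdot,\e)$ with $|y|<b$. Conversely, given $\delta$, there is $b>0$ such that zeros with $|y|\le b$ give cycles in $V_\delta$ for small $\e$.

For a matrix $A$, let $\mg(A)$ be the distance from its spectrum to the unit circle. The \emph{margin} of a zero $y$ of a map $f$ is $\mg(I+Df(y))$, and the zero is \emph{hyperbolic} if its margin is positive. To prove the attracting versions of (a)$\Rightarrow$(b), take instead $\mg(A)=\max\{0,1-\text{spectral radius of }A\}$. The arguments are the same. Both functions $\mg$ are continuous and semialgebraic.

Given $\e_j\to0^+$, a sequence of numbers is \emph{negligible} if it is $O(\e_j^p)$ for every $p$. A sequence of functions is negligible if each of its $C^k$ norms is. We fix a smooth $\beta\ge0$ supported in $(1/2,3/2)$ with $\beta(1)=1$.

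\begin{lemma}\label{real}
Let $X$ be a completion.
\begin{itemize}
\item[(i)] Let $W_j(t,x)$ be a negligible sequence of $T$-periodic vector fields supported in $\overline V_{\delta_0}$. Some equation in $\mathcal S(\bg)$ reduces to $\dot x=\e_j^\ell(X(x,\e_j)+W_j)$ at $\e=\e_j$ for infinitely many $j$. It is autonomous if the $W_j$ are.
\item[(ii)] Let $e$ be a smooth $C^1$-small map supported in $B_0$. There is a vector field $W$ supported in $V_{\delta_0}$ such that $X(\cdot,\e)+W$ has return map $\Pi_\e+e$. For $k\geq1$ and $\|e\|_{C^k}\le1$ we have $\|W\|_{C^k}\le C_k\|e\|_{C^k}$, uniformly in small $\e$. If $e$ depends smoothly on $\e$, so does $W$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Pass to a subsequence with $\e_{j+1}<\e_j/4$ and add $\sum_j\beta(\e/\e_j)W_j$ to $X$. The terms have disjoint supports, and the sum is smooth and flat in $\e$.

(ii) Write $\Pi_\e^{-1}\circ(\Pi_\e+e)=\mathrm{id}+\tilde e$. Let $\zeta(\theta)\in[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. The isotopy $\phi_\theta\circ(\mathrm{id}+\zeta(\theta)\tilde e)$ ends at $\Pi_\e+e$. Its generator is $Y+Y_1$, where $Y_1$ is supported in $0<\theta<1$ and $\|Y_1\|_{C^k}\le C_k\|e\|_{C^k}$. Take $W=\dot\theta\,Y_1\,\partial_y$, where $\dot\theta$ is the angular component of $X$.
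\end{proof}

\section{Method and proof of the main results}

\subsection{Three key results}
Condition (a) places no lower bound on the margin, and a cycle with flat margin need not survive periodic forcing. The first result shows that a polynomial bound is automatic.

\begin{proposition}\label{order}
Assume {\rm(a)}, and one of $n=2$, {\bf H1}, {\bf H2}. For each completion and each small $b>0$ there is $a>0$ such that, for all small $\e>0$, $d(\cdot,\e)$ has a zero in $|y|\le b$ with margin at least $\e^a$.
\end{proposition}

\begin{proposition}\label{pers}
Let $\e^\ell X$ have Taylor series $\sum_{i\ge1}\e^ig_i$, where the $g_i$ are all the averaged functions of \eqref{std}. Given $a$ and $k$, the following holds for all small $\e>0$. If $X(\cdot,\e)$ has a cycle $\gamma_\e$ through $B_0$ with margin at least $\e^a$, then \eqref{std} has a $C^k$, $k$-normally hyperbolic torus within $O(\e)$ of $\s^1\times\gamma_\e$. The dimension of $E^s$ is the number of multipliers of $\gamma_\e$ inside the unit circle.
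\end{proposition}

\begin{proposition}\label{destr}
Let $n=2$, let $X$ be a completion, and let $[-2b,2b]\subset B_0$. Fix a small $\e>0$ for which $d(\cdot,\e)$ has no simple zero in $[-b,b]$. There are arbitrarily $C^\infty$-small $T$-periodic fields $W$, supported in $V_{\delta_0}$, such that $\dot x=\e^\ell(X(x,\e)+W(t,x))$ has no torus in $V_b$.
\end{proposition}

We first deduce the theorems. The propositions are proved afterwards, with the help of two lemmas from the Appendix. We use the following part of \cite[Theorem 4.1]{HPS}: a compact $k$-normally hyperbolic $C^1$ manifold of a smooth diffeomorphism is $C^k$, and it is the maximal invariant set in one of its neighborhoods.

\subsection{Proof of Theorems \ref{A} and \ref{B} and of Corollary \ref{cor}}\label{secproof}
\emph{{\rm(a)} implies {\rm(b)}.} Take an equation in $\mathcal S(\bg)$. By Borel's lemma there is an $X$ as in Proposition \ref{pers}, and it is a completion of $\bg$. Apply Propositions \ref{order} and \ref{pers}, with $b$ as small as we wish.

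\emph{{\rm(b)} implies {\rm(a)}.} Apply (b) to an autonomous member of $\mathcal S(\bg)$. Its flow commutes with $P_\e$, and $\Gamma$ is locally maximal for $P_\e$. Hence the flow preserves $\Gamma$ for small times, and so for all times. There are no equilibria in the tube, so $\Gamma$ is a cycle. The estimates on $E^s$ and $E^u$ show that it is hyperbolic, and attracting if $E^u=0$. This proves Theorem \ref{B}.

Now let $n=2$. Clearly (b) implies (c).

\emph{{\rm(c)} implies {\rm(a)}.} If (a) fails, there are a completion, a small $b>0$, and $\e_j\to0^+$ such that $d(\cdot,\e_j)$ has no simple zero in $[-b,b]$. Choose $W_j$ by Proposition \ref{destr}, with $\|W_j\|_{C^j}\le\e_j^j$. Lemma \ref{real}(i) gives an equation violating (c).

\emph{{\rm(d)} implies {\rm(a)}.} For any completion, the Malgrange preparation theorem \cite[Chapter IV]{GG} gives $d=uQ$ near $(0,0)$. Here $u\neq0$, and $Q$ is a monic polynomial in $y$ whose other coefficients are smooth in $\e$ and vanish at $0$. The Puiseux roots of $\hat d$ are those of the Taylor series $\hat Q$. Roots of monic polynomials depend H\"older continuously on the coefficients. Hence the complex roots of $Q(\cdot,\e)$ can be labeled so as to be asymptotic, to all orders, to those of $\hat Q$.

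For small $\e>0$, a non-real formal root therefore gives a non-real root. A simple real formal root gives a simple root, which is real because its conjugate has the same expansion. This proves (a).

\emph{{\rm(a)} implies {\rm(d)}.} Suppose $\Delta$ has no simple real root. By Borel's lemma, $\Delta$ is the Taylor series of a function $d+O(\e^{N-\ell+1})$, which we write as $uQ$. Factor $\hat Q=\prod_i\hat Q_i^{\,i}$, with $\hat Q_i\in\R[[\e]][y]$ monic, squarefree, and pairwise coprime. Then $\hat Q_1$ has no real Puiseux root. Realize each $\hat Q_i$ as the Taylor series of a monic polynomial $Q_i$ with smooth coefficients. The function $u\prod_iQ_i^{\,i}$ differs from $uQ$ by a term flat in $\e$, and it has no simple real zero near $0$ for small $\e>0$. By Lemma \ref{real}(ii) it agrees near $y=0$ with the function $d$ of some completion. So (a) fails, and Theorem \ref{A} is proved.

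\emph{The corollary.} In (i), necessity follows by taking $X=g_\ell$ in (a), and sufficiency from the implicit function theorem. In (ii), take $N=\ell+p$ and apply that theorem to $d/\e^p$.

In (iii), take $N=\ell+1$. Near the origin, the zeros of $d$ form a curve $\e=f(y)$, where $f$ vanishes to finite order at $0$. Thus $f'(y)\ne0$ for small $y\neq0$, and the zeros with $\e>0$ are simple. In (iv), take $N=\infty$. The roots of $\hat Q$ are distinct, so again all zeros near $0$ are simple. In both cases $d(-b,\e)>0>d(b,\e)$ for small $b$ and then small $\e$. Hence some zero has negative derivative, and the attracting version of (a) holds. \qed

\subsection{Proof of Proposition \ref{order}}
Suppose the conclusion fails. Then there are $\e_j\to0^+$ such that every zero of $f_j=d(\cdot,\e_j)$ in $|y|\le b$ has margin less than $\e_j^j$. Note that $f_j\to d_0$ in $C^\infty$.

Assume {\bf H2}. By (a), $f_j$ has hyperbolic zeros $y_j\to0$. The matrix $A_j=I+Df_j(y_j)$ has an eigenvalue of modulus $1/c_j$, with $c_j-1$ negligible. Add to $f_j$ the map $(c_j-1)A_j(y-y_j)$, cut off away from $0$. By Lemma \ref{real} we get a completion with non-hyperbolic cycles tending to $\gamma$, contrary to {\bf H2}.

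In the other two cases we find, along a subsequence, negligible $e_j$ supported in $B_0$ such that $f_j+e_j$ has no hyperbolic zero in a fixed neighborhood of $0$. By Lemma \ref{real}, this contradicts (a). Under {\bf H1}, Lemma \ref{loj} provides the $e_j$.

Let $n=2$. All functions whose zeros we examine below have derivative greater than $-1$. So the margin of a zero is the absolute value of the derivative there, or its negative part in the attracting version. By a diagonal argument, it suffices to fix $k\ge1$ and to remove all hyperbolic zeros from $[-b/2,b/2]$, for large $j$, by a change supported in $[-b,b]$ of $C^k$ norm at most $\e_j^k$.

Put $h=\e_j^{2k+2}$. Let $x_i$ be a point where $|f_j|$ attains its maximum over $[2ih,(2i+1)h]$. Consider the \emph{cells} $[x_i,x_{i+1}]$ that meet $[-b/2,b/2]$. Their lengths lie in $[h,3h]$. Set
\[
M_i=\max_{0\le p\le k}h^p|f_j^{(p)}(x_i)|.
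\]
Call the cell \emph{small} if $M_i\le h^{k+1/2}$, and \emph{large} otherwise.

\emph{Claim. For large $j$, all hyperbolic zeros can be removed from any large cell by a correction supported in its interior and of $C^k$ norm at most $h^{k+1}$.}

If not, choose a cell where this fails for each $j$ in a subsequence, and put
\[
u_j(s)=\kappa f_j(x_i+hs)/M_i,\qquad |s|\le5 .
\]
The $k$-jet of $u_j$ at $0$ has norm $\kappa$, and each derivative of order greater than $k$ is $O(h^{1/2})$. Fix $\kappa=\kappa(k)>0$ so that $|u_j'|\le1/2$ for large $j$. Along a subsequence, $u_j$ converges in $C^\infty$ to a nonzero polynomial $u$, and the rescaled cell $[0,s_j]$ converges to an interval $[0,s_*]$. Each endpoint of the cell maximizes $|u_j|$ over an interval of length one. Hence $u(0)\ne0$ and $u(s_*)\ne0$.

The zeros of $u_j$ have margins at most $\kappa h^{1/2-k}\e_j^j$, which is negligible. Apply Lemma \ref{loj} at each of the finitely many zeros of $u$ in $(0,s_*)$, using small disjoint intervals. Outside these intervals, $u_j$ has no zero in $[0,s_j]$ for large $j$. The correction so obtained is still negligible after the rescaling is undone. This contradicts the choice of the cells and proves the claim.

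Let $\tilde f_j$ be the result of correcting all large cells. Choose $\chi\colon\R\to[0,1]$ that vanishes on the small cells, equals $1$ outside the $h$-neighborhood of their union, and satisfies $|\chi^{(p)}|\le C_ph^{-p}$. On that neighborhood, Taylor's formula gives $|f_j^{(p)}|\le Ch^{k+1/2-p}$ for $p\le k$. Therefore
\[
\|\chi\tilde f_j-f_j\|_{C^k}\le\|\chi(\tilde f_j-f_j)\|_{C^k}+\|(1-\chi)f_j\|_{C^k}\le Ch^{1/2}\le\e_j^k .
\]
Since $\chi'=0$ wherever $\chi=0$, the function $\chi\tilde f_j$ has no hyperbolic zero in $[-b/2,b/2]$. \qed

\subsection{Proof of Proposition \ref{pers}}
Constants below do not depend on $\e$ or on the cycle. Translate $y$ so that $\gamma_\e=\{y=0\}$, and reparametrize $\theta$ so that $\dot\theta$ is a constant $\omega$ on $\gamma_\e$. Let $M(\theta)$ be the principal fundamental matrix of the linearized equation for $y$, and put $A=M(1)$.

The matrices $A$ lie in a compact subset of $GL_m(\R)$. Taking the real part of a local branch of $\log A$, we get bounded real matrices $L$ with $e^{2L}=A^2$. Pass to the cover $\theta\in\R$ and make the $2$-periodic substitution $y=M(\theta)e^{-\theta L}w$. All these changes and their inverses have uniformly bounded derivatives of every order. The field $X$ becomes
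\[
\dot\theta=\omega+O(|w|),\qquad \dot w=\omega Lw+O(|w|^2).
\]
The map $P_\e$ differs from the time-$T\e^\ell$ map of $X$ by a flat term. With $\alpha=\omega T\e^\ell$ and $E=e^{\alpha L}$, we get
\begin{equation}\label{nf}
P_\e(\theta,w)=\big(\theta+\alpha+O(|w|),\ Ew+O(|w|^2)\big)+O(\e^\infty).
\end{equation}
Here $O(|w|^i)$ denotes a function with uniformly bounded derivatives that vanishes to order $i$ on $w=0$. The last term is smaller than any power of $\e$, together with its derivatives.

Put $\nu=\alpha\e^a/4$. Each eigenvalue $\lambda$ of $E$ satisfies $\big|\log|\lambda|\big|\ge2\nu$. By Cramer's rule, the resolvents of $E$ and $E^{-1}$ are $O(\nu^{-m})$ on the circle of radius $e^{-\nu}$. If $\pi_s$ and $\pi_u$ are the stable and unstable projections of $E$, Cauchy's formula gives
\[
\|E^j\pi_s\|,\ \|E^{-j}\pi_u\|\le Ke^{-\nu j}\quad(j\ge0),\qquad K=C\nu^{-m}.
\]
Define
\[
|w|_*=\sup_{j\ge0}e^{\nu j}\max\{|E^j\pi_sw|,|E^{-j}\pi_uw|\}.
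\]
Then $|w|/2\le|w|_*\le K|w|$, and in this norm $E$ satisfies the hypotheses of Lemma \ref{cm}.

Now put $w=sv$ with $s=\e^p$. On $|v|\le2$, the map \eqref{nf} is $(\theta+\alpha,Ev)$ plus a term of $C^2$ norm $O(s)$. Multiply this term by a fixed cutoff equal to $1$ for $|v|\le1$ and supported in $|v|<2$. In the new norm the result has $C^2$ size $\eta\le CKs$. Taking $p>(m+1)(\ell+a)$, we get $\eta/\nu\to0$. Lemma \ref{cm} yields an invariant $C^1$ graph $\Gamma$ in $|v|\le C\eta/\nu$, with the splitting required for $k$-normal hyperbolicity.

For a suitable constant $c>0$ and small $\e$, we have $\Gamma\subset\{|y|\le cs\}\subset\{|v|<1\}$. So $\Gamma$ is exactly the set of points whose whole $P_\e$-orbit lies in $|y|\le cs$. It is therefore invariant under $(\theta,y)\mapsto(\theta+1,y)$. So is the splitting, which is determined by growth rates. Thus $\Gamma$ projects to a closed $k$-normally hyperbolic curve, which is $C^k$ by \cite[Theorem 4.1]{HPS}. The solutions through this curve form the required torus, since they move by $O(\e)$ during one period. \qed

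\subsection{Proof of Proposition \ref{destr}}
As $\e$ is fixed, we omit it from the notation and rescale time. The equation becomes $\dot x=X+W$, and $W$ must have period $\tau=T\e^\ell$. We make three successive perturbations, each as small as we wish in $C^\infty$. Put $I=[-b,b]$.

\emph{Step 1: finitely many triple cycles.} Let $Z$ be the compact set of zeros in $I$ at which $d$ is flat. Let $\chi_h$ be the convolution of the indicator of $\{\operatorname{dist}(\cdot,Z)>2h\}$ with a standard mollifier that is positive exactly on $(-h,h)$. By flatness, $\chi_hd\to d$ in $C^\infty$ as $h\to0$. The zeros of $\chi_h$ form finitely many intervals, which cover a neighborhood of $Z$. The zeros of $d$ in $I$ can accumulate only on $Z$. So the zero set of $\chi_hd$ in $I$ has finitely many components $J$.

For each $J$, take a small bump function $\beta_J\ge0$, positive on $J$ and supported close to it. If $J$ is interior to $I$ and $\chi_hd$ changes sign across $J$, add $\pm(y-y_J)^3\beta_J$, where $y_J$ is the midpoint of $J$. Otherwise add $\pm\beta_J$. In both cases, choose the sign to agree with that of $\chi_hd$ next to $J$ in $I$. Because $d$ has no simple zero, the new function has finitely many zeros in $I$, each of multiplicity exactly three. Realize it by Lemma \ref{real}(ii), and let $\gamma_i$ be the corresponding cycles.

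\emph{Step 2: rotational symmetry.} The multiplier of $\gamma_i$ is $1$. Hence there are coordinates $(\vartheta,\rho)\in\R/\Z\times\R$ near $\gamma_i=\{\rho=0\}$ in which $\dot\vartheta$ is a positive constant on $\gamma_i$ and $\dot\rho=O(\rho^2)$. Substitutions
\[
(\vartheta,\rho)\mapsto(\vartheta+\rho^ja_j(\vartheta),\ \rho+\rho^{j+1}b_j(\vartheta)),\qquad j\ge1,
\]
replace the Taylor coefficients of the field by their means, one after another. By Borel's lemma we obtain coordinates in which
\[
\dot\vartheta=\Omega(\rho),\qquad\dot\rho=v(\rho)=c\rho^3+O(\rho^4),\qquad c\ne0,
\]
up to terms flat in $\rho$. Remove these terms near $\rho=0$ by a cutoff. This change tends to zero in $C^\infty$ with the width of the cutoff.

Next add a small affine function to $\Omega$, again cut off, so that $\Omega'(0)\ne0$ and the numbers $\tau\Omega(0)$ are rational and distinct for distinct $i$. These changes take place where $\dot\rho$ keeps the sign of $c\rho$, so they create no closed orbit.

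Choose disjoint annuli $A_i=\{|\rho|\le s\}$ so thin that the normal form is exact on them, $\Omega'\neq0$, and the intervals $\Omega([-s,s])$ for different $i$ are disjoint. Each $A_i$ is forward invariant if $c<0$, and backward invariant if $c>0$.

\emph{Step 3: a resonance in each annulus.} Fix $i$. Reversing time and the sign of $\rho$ if necessary, assume $c<0$ and $\Omega'>0$. Write $\tau\Omega(0)=p/q$, $w=\Omega-\Omega(0)$, and $\varphi=\vartheta-\Omega(0)t$. For small $\kappa>0$, put
\[
H=\int_0^\rho w+\frac{\kappa}{2\pi q}(1-\cos2\pi q\varphi),\qquad H_*=\frac{\kappa}{\pi q}.
\]
Let $\chi(\rho)$ equal $1$ for $|\rho|\le s/2$ and have support in $|\rho|<s$. Let $\zeta(H)$ satisfy $\zeta(0)=1$ and have support in $H<H_*/2$. Perturb the equation in $A_i$ to
\begin{equation}\label{pend}
\dot\varphi=w(\rho),\qquad \dot\rho=v(\rho)-\kappa\chi(\rho)\sin2\pi q\varphi+\mu\rho\,\zeta(H).
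\end{equation}
The added terms have period $1/q$ in $\varphi$, and hence period $\tau$ in $t$. They are small if $\kappa$, and then $\mu>0$, are small. We may assume that $\{H\le H_*\}\subset\{|\rho|<s/2\}$ and that $\rho\dot\rho<0$ for $s/2\le|\rho|\le s$.

Let $\mathcal A$ be the maximal invariant set of the autonomous system \eqref{pend} in $A_i$. \emph{We claim that $\mathcal A$ contains no Jordan curve winding once around $A_i$.}

The set $\mathcal A$ lies in $|\rho|<s/2$, where
\[
\dot H=wv+\mu\rho w\,\zeta(H).
\]
So where $H\ge H_*/2$ we have $\dot H\le0$, with equality only if $\rho=0$. The equilibria are $q$ saddles on the level $H_*$ and $q$ sources on the level $0$. At the latter, the trace is $\mu$ and the determinant is $2\pi q\kappa w'(0)$. The set $\{H\le H_*/2\}$ consists of $q$ disjoint forward invariant discs, each containing one source. Let $\mathcal K$ be the compact set of points whose whole orbit lies in these discs.

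By LaSalle's principle, every point of $\mathcal A\setminus\mathcal K$ tends to a saddle in backward time. Thus $\mathcal A\setminus\mathcal K$ is the union of the unstable manifolds of the saddles. On an unstable separatrix $H<H_*$, so by the same principle it enters one of the discs. Its $\omega$-limit set cannot contain the source. By the Poincar\'e--Bendixson theorem, that limit set is a closed orbit in $\mathcal K$. Each unstable manifold is therefore an embedded line, open and closed in $\mathcal A\setminus\mathcal K$, whose ends do not converge to points.

Suppose $\Gamma\subset\mathcal A$ is a Jordan curve winding once around $A_i$. It does not lie in a disc, so $\Gamma\setminus\mathcal K$ is nonempty. A component $J$ of this set lies in one unstable manifold and is closed in it. Being a one-dimensional manifold, $J$ is also open in it. So $J$ is the whole unstable manifold. But $J$ is either a circle or an open arc of $\Gamma$, and the ends of such an arc converge. This proves the claim.

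\emph{Step 4: no torus remains.} Suppose the perturbed equation has a torus in $V_b$, with section $\Gamma$. Every half-orbit in $\overline V_b$ of the autonomous field of Step 2 accumulates on some $\gamma_i$. That field is unchanged outside the $A_i$. Hence a solution through $\Gamma$ visits $\bigcup A_i$ at arbitrarily large positive and negative times. The times it spends in a given $A_i$ form an interval, since $A_i$ is still forward or backward invariant. So it lies in one annulus for all large $t$, and in one annulus for all large $-t$.

The period map restricts to a circle homeomorphism of $\Gamma$, which has a rotation number. Consequently, $\theta(t)/t$ has one and the same limit for all solutions through $\Gamma$, as $t\to+\infty$ and as $t\to-\infty$. On the cover of $A_i$, the difference $\theta-\vartheta$ is bounded. So if a solution stays in $A_i$ for a half-line of times, this limit belongs to the corresponding interval $\Omega([-s,s])$.

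These intervals are disjoint. Hence all solutions through $\Gamma$ begin and end in the same $A_i$, and therefore never leave it. Thus $\Gamma\subset\mathcal A$, contrary to Step 3. \qed

\subsection{The hypotheses cannot be dropped}\label{sharp}
In the next two examples $T=2\pi$ and $\theta\in\R/2\pi\Z$, and annuli are identified with planar domains.

\begin{example}[The closed orbit]
Let $a(\theta)=2\cos\theta-1$ and $\delta=e^{-1/\sqrt\e}$. On $|y|<2$, consider the equation given for $0\le\theta\le2\pi$ by
\[
\dot\theta=\e^2e^{-y},\qquad \dot y=\e e^{-y}\big(a(\theta)y-y^3+\delta\,\beta(\theta/\e)\sin(\theta/\e^2-t)\big).
\]
The forcing is smooth and flat in $\e$, and the guiding system has no closed orbit. Every completion of $(g_1,g_2)$ satisfies $\e\,dy/d\theta=ay-y^3+O(\e)$ on $|y|\le3/2$. Since $\int_0^{2\pi}a=-2\pi$, its return map is a contraction of this interval into itself. So every completion has an attracting hyperbolic limit cycle around the annulus. Nevertheless, \emph{for every small $\e>0$ the equation has no torus winding once around the annulus.}

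Indeed, take a solution on such a torus. There is no forcing for $2\e\le\theta\le2\pi$, so $|y|\le e^{-1/\e}$ whenever $\theta\in2\pi\Z$. Suppose the solution crosses $\theta=0$ at time $t_0$. For $0\le\theta\le2\e$ we have $y=O(\delta)$ and $\theta/\e^2-t=-t_0+o(1)$. If $\sin t_0=\mp1$, then $\pm y\ge c\delta$ at $\theta=2\e$, and $\pm y$ stays positive for the rest of the turn. As $a\ge3/4$ on $[0,1/2]$, we have $\pm y\ge1/2$ for $C\sqrt\e\le\theta\le1/2$. The turn takes time $\e^{-2}\int_0^{2\pi}e^y\,d\theta$. This is at least $(2\pi+c')\e^{-2}$ if $\sin t_0=-1$, and at most $(2\pi-c')\e^{-2}$ if $\sin t_0=1$, with $c'>0$ fixed.

Take a compact arc $J$ in the lift of the section to $\theta\in\R$. Let $I_j$ be the interval of times at which the solutions through $J$ cross $\theta=2\pi j$. Choose $J$ so long that $|I_0|\ge2\pi$. Inductively, $|I_{j+1}|\ge|I_j|-4\pi+2c'\e^{-2}$, so $|I_j|\to\infty$. As $\dot\theta\geq\e^2e^{-2}$, the iterates of $J$ have unbounded diameter. This is impossible for the lift of a circle homeomorphism.
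\end{example}

\begin{example}[Smoothness]
Fix $r\ge2$, and put $N=r+2$ and $q_j=4^j$. On $|y|<1/2$, consider
\[
\dot\theta=\e(1+y),\qquad \dot y=-\e^Ny-\e^{N+1}\sum_j\beta(q_j\e)\,q_j^{-r-1}\sin(q_j\theta-t).
\]
Here $F_1,\dots,F_N$ are smooth and $\widetilde F$ is $C^r$. The averaged functions satisfy Corollary \ref{cor}(ii) with $p=N-1$. At $\e=1/q_j$, the angle $\varphi=q_j\theta-t$ obeys $\dot\varphi=y$ and
\[
\ddot\varphi+\e^N\dot\varphi+\e^{2N}\sin\varphi=0 .
\]
The sinks of this damped pendulum are foci. Its complete bounded orbits are the equilibria and the separatrices that spiral into the foci. So there is no $C^1$ torus for these values of $\e$.
\end{example}

\section{Invariant tori in a family of jerk differential equations}\label{secapp}

We prove Proposition \ref{app}. Write \eqref{jerk} as $\dddot x=-\dot x+G$, and put $(x,\dot x,\ddot x)=(z+\sqrt r\sin\phi,\sqrt r\cos\phi,-\sqrt r\sin\phi)$. Then
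\[
\dot r=-2\sqrt r\,G\sin\phi,\qquad\dot z=G,\qquad\dot\phi=1-G\cos\phi/\sqrt r .
\]
With $\phi$ as time, this is in standard form on any relatively compact part of $r>0$, with $T=2\pi$. The first averaged function is
\[
g_1=(2rz,\ 1-z^2-r/2)=(H_z,-H_r),\qquad H=r(z^2+r/4-1).
\]
For $0<c<1$, the level $H=-c^2$ is a closed orbit bounding a region $U_c$.

Let $g_2^0$ be the second averaged function for $G=\e(1-x^2)$. Averaging the term of order $\e^2$ in $G$ gives
\[
g_2=g_2^0+(\tfrac34r^2-ar,\ 0).
\]
For $G=\e(1-x^2)$ the equation is invariant under $(r,z,\phi)\mapsto(r,-z,-\phi)$. So the reflection $S(r,z)=(r,-z)$ conjugates $P_\e$ to its inverse. By uniqueness of the averaged functions, $S\circ g_2^0\circ S=-g_2^0$, and $\operatorname{div}g_2^0$ is odd in $z$. Using $H$ as the coordinate on the section, we get $d_0=0$ and
\[
d_1=\oint_{H=-c^2}\nabla H\cdot g_2\,dt=\iint_{U_c}\operatorname{div}g_2=\operatorname{area}(U_c)\big(\tfrac32\bar r(c)-a\big),
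\]
where $\bar r(c)$ is the mean of $r$ over $U_c$.

Put $u=1-z^2$. The slice of $U_c$ at height $z$ has endpoints $2u\pm2\sqrt{u^2-c^2}$. So $\bar r(c)$ is the mean of $2u$ for the probability density proportional to $\sqrt{u^2-c^2}$ on $|z|\le\sqrt{1-c}$. It tends to $8/5$ as $c\to0$ and to $2$ as $c\to1$. Differentiation, which produces only integrable singularities, shows that $\bar r'(c)$ is the covariance of $2u$ and $-c/(u^2-c^2)$. Both are strictly increasing functions of $u$, so $\bar r'(c)>0$.

Thus, for $12/5<a<3$, the function $d_1$ has exactly one zero, and its derivative with respect to $H=-c^2$ is negative there. Corollary \ref{cor}(ii) with $p=1$ completes the proof. \qed

\section*{Appendix: Technical lemmas}

The first lemma rests on two classical theorems.
\begin{itemize}
\item \emph{Malgrange preparation} \cite[Chapter IV]{GG}. Let $\mathcal J$ be an ideal of smooth germs in $(y,s)$ at the origin. If finitely many germs span the quotient by $\mathcal J+(s)$ over $\R$, then they generate the quotient by $\mathcal J$ over the smooth germs in $s$.
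\item \emph{\L ojasiewicz inequality} \cite[Corollary 2.6.7]{BCR}. Let $\Phi\geq0$ be continuous and semialgebraic on a compact semialgebraic set, with nonempty zero set $\Sigma$. Then $\operatorname{dist}(\cdot,\Sigma)^L\le C\Phi$ for some $L,C>0$.
\end{itemize}

\begin{lemma}\label{loj}
Let $f_j\to f$ in $C^\infty$ on a neighborhood of $0\in\R^m$, where the maps take values in $\R^m$ and $0$ is a zero of $f$ of finite multiplicity. Suppose that the supremum of the margins of the zeros of $f_j$ is negligible. Then, along a subsequence, there are an arbitrarily small ball $B$ about $0$ and negligible maps $e_j$, supported in its interior, such that $f_j+e_j$ has no hyperbolic zero in $B$.
\end{lemma}

\begin{proof}
Pass to a subsequence with $\|f_j-f\|_{C^j}\le4^{-j^2}$, and put $s_j=4^{-j}$. The map
\[
F(y,s)=f(y)+\sum_j\beta(s/s_j)\big(f_j(y)-f(y)\big)
\]
is smooth, with $F(\cdot,s_j)=f_j$ and $F(\cdot,0)=f$. The ideal generated by the components of $f$ contains a power of the maximal ideal. So its square also contains one, say the $N_0$-th. Apply the preparation theorem to the ideal generated by the products of two components of $F$. Near the origin we get
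\[
F(y,s)=\lambda_s(y)+\mathcal Q(y,s)[F(y,s),F(y,s)].
\]
Here $\lambda_s$ is a polynomial map of degree less than $N_0$, smooth in $s$, and $\mathcal Q$ is a smooth family of bilinear maps.

Let $\Psi(y,s,\cdot)$ be the local inverse at $0$ of $u\mapsto u-\mathcal Q(y,s)[u,u]$. It fixes $0$ and has derivative $I$ there. Take a small closed ball $B$ on which $f$ vanishes only at $0$, and a small closed ball $\Lambda$ about $\lambda_0$ in the space of polynomial maps. For small $s$ we have $F=\Psi(y,s,\lambda_s(y))$ on $B$. For every $\lambda\in\Lambda$, the map $y\mapsto\Psi(y,s,\lambda(y))$ has the same zeros in $B$ as $\lambda$, with the same derivatives at them. Shrinking $\Lambda$, we may assume that these zeros lie in the interior of $\frac12B$.

Let $\Phi(\lambda)$ be the largest margin of a zero of $\lambda$ in $B$, or $0$ if there is no zero. This function is semialgebraic. It is upper semicontinuous by compactness, and lower semicontinuous because hyperbolic zeros persist. The sequence $\Phi(\lambda_{s_j})$ is negligible, and in particular $\Phi(\lambda_0)=0$. By the \L ojasiewicz inequality, there are $\lambda_j'\in\Lambda$ with $\Phi(\lambda_j')=0$ and $\lambda_j'-\lambda_{s_j}$ negligible. Put
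\[
e_j(y)=\chi(y)\big(\Psi(y,s_j,\lambda_j'(y))-f_j(y)\big),
\]
where $\chi=1$ on $\frac12B$ and $\chi$ is supported in the interior of $B$. The $e_j$ are negligible, and $f_j+e_j$ has no hyperbolic zero in $\frac12B$. On the rest of $B$ it converges uniformly to $f$, so it has no zero there for large $j$.
\end{proof}

The second lemma is a center manifold theorem with explicit dependence on the spectral gap. Its proof uses weighted spaces, as in \cite{VG}.

\begin{lemma}\label{cm}
Write $v=(v^s,v^u)\in\R^m$, and use a norm of the form $\max\{|\theta|,|v^s|,|v^u|\}$ on $\R\times\R^m$. Let $E=\operatorname{diag}(E_s,E_u)$ satisfy $\|E_s\|,\|E_u^{-1}\|\le e^{-\nu}$ and $\|E^{\pm1}\|\le2$, where $0<\nu\le1$. For each $k\ge1$ there is $c_k>0$, depending only on $k$, with the following property. Suppose that
\[
f(\theta,v)=(\theta+\alpha,Ev)+R(\theta,v),\qquad\|R\|_{C^2}\le\eta\le c_k\nu .
\]
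Then the points whose whole orbit has bounded $v$ form a $C^1$ graph $\Gamma$ over $\theta\in\R$, contained in $|v|\le C\eta/\nu$ with $C$ absolute. Along $\Gamma$ there is a continuous invariant splitting $E^s\oplus T\Gamma\oplus E^u$, with normal rate $\nu/2$ and tangential rate $\sigma=\nu/(4k)$. The bundles $E^s$ and $E^u$ have the dimensions of $v^s$ and $v^u$.
\end{lemma}

\begin{proof}
For small $c_k$, the map $f$ is a diffeomorphism. Let $\mathcal B_\sigma$ be the space of two-sided sequences with finite norm $|Z|_\sigma=\sup_je^{-\sigma|j|}|Z_j|$. For $\xi$ in $\mathcal B_\sigma$ or $\mathcal B_{2\sigma}$, the equation $Z_{j+1}=\operatorname{diag}(1,E)Z_j+\xi_j$ has exactly one solution $\mathcal G\xi$ in the same space with $\theta_0=0$. Its angular part is a finite sum, and
\[
v^s_j=\sum_{i<j}E_s^{\,j-1-i}\xi_i^s,\qquad v^u_j=-\sum_{i\ge j}E_u^{\,j-1-i}\xi^u_i .
\]
Since $2\sigma\le\nu/2$, we have $\|\mathcal G\|\le C/\sigma$ in both spaces. Choose $c_k$ so that $\eta\|\mathcal G\|\le1/2$.

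The orbits in $\mathcal B_\sigma$ with $\theta_0=\vartheta$ are the solutions of
\[
Z=(\vartheta+j\alpha,0)_j+\mathcal GR(Z).
\]
By contraction there is exactly one, $Z(\vartheta)$, and it is $2$-Lipschitz in $\vartheta$. The formulas above give $|v_j|\le C\eta/\nu$. Conversely, an orbit with bounded $v$ belongs to $\mathcal B_\sigma$. So $\Gamma$ is the graph parametrized by $Z_0(\vartheta)$.

Let $Z'\in\mathcal B_\sigma$ solve $Z'=(1,0)_j+\mathcal G\,DR(Z)Z'$, so that $|Z'|_\sigma\le2$. We have
\[
|R(Z+U)-R(Z)-DR(Z)U|_{2\sigma}\le\eta|U|_\sigma^2 .
\]
Hence $|Z(\vartheta+h)-Z(\vartheta)-hZ'|_{2\sigma}\le Ch^2$, uniformly in $\vartheta$. So $\Gamma$ is $C^1$, and its tangent vectors grow by a factor of at most $2e^{\sigma|j|}$ under $Df^j$.

Finally, consider the cone $|v^u|\ge\max\{|\theta|,|v^s|\}$. The image under $Df$ of a unit vector in it has unstable component at least $e^\nu-\eta$ and other components at most $1+\eta$. For small $c_k$, the cone is strictly invariant and is expanded by $e^{\nu/2}$. The cone criterion gives the continuous invariant bundle $E^u$. The same argument for $f^{-1}$ gives $E^s$. A nonzero vector of $E^s\oplus E^u$ grows at rate at least $\nu/2>\sigma$ in one direction of time. Hence $T\Gamma$ is a complement to $E^s\oplus E^u$.
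\end{proof}

\end{document}
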